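# A short proof of Swenson's convergence criterion, with cut points allowed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swenson proved that a group acting on a Peano continuum without cut points is a convergence group if it preserves a null, fine, cross-connected family of closed sets whose stabilizers are convergence groups. We give a short direct proof. We follow a sequence of group elements together with its inverses, and the theorem then reduces to the fact that a proper subset of a connected space with empty boundary is empty. The proof also shows that the hypothesis on cut points is unnecessary.

## 1. The theorem

Let $X$ be a *Peano continuum*, that is, a compact, connected, locally connected metric space. Let a group $G$ act on $X$ by homeomorphisms. For subsets $S_i\subset X$, write $S_i\to p$ if every neighbourhood of the point $p$ contains $S_i$ for all large $i$.

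A sequence $(g_i)$ in $G$ is *collapsing* if there are points $n,p\in X$, possibly equal, such that $g_iC\to p$ for every compact $C\subset X\setminus\{n\}$. The group $G$ acts as a *convergence group* if every sequence of distinct elements has a collapsing subsequence. This notion is due to Gehring and Martin [3].

A closed set $F$ *separates* two points if they lie in different components of $X\setminus F$. Two closed sets *cross* if they meet or if one of them separates two points of the other. In particular, closed sets that lie in disjoint connected sets do not cross.

Let $\mathcal A$ be a $G$-invariant family of closed subsets of $X$. Following [6], call $(G,\mathcal A)$ a *fine pairing* if $\mathcal A$ has the following three properties.

- *Null:* for each $\varepsilon>0$, only finitely many members have diameter greater than $\varepsilon$.
- *Cross-connected:* any two members are joined by a finite chain of members, each crossing the next.
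- *Fine:* any two distinct points of $X$ are separated by a finite union of members.

**Theorem.** *Let $(G,\mathcal A)$ be a fine pairing on a Peano continuum $X$. If $\operatorname{Stab}(A)$ acts as a convergence group on $X$ for each $A\in\mathcal A$, then $G$ acts as a convergence group on $X$.*

### Previous work

With the extra hypothesis that $X$ has no cut points, this is the Main Theorem of Swenson [6]. His is the only earlier proof I know. His sequel [7] quotes the result, again assuming no cut points, and reuses its lemmas. The main theorem of that sequel has a weaker hypothesis on stabilizers and stronger hypotheses on $X$ and $\mathcal A$, and is not treated here.

The proof in [6] shows by contradiction that $G$ acts properly on the space of distinct triples. By a theorem of Bowditch [1], this is equivalent to the definition above. Given triples violating properness, Swenson encloses their three limit points in complementary components with disjoint closures. He enlarges the separating sets to a finite cross-connected family and shows that its translates shrink to a point $z$ (his Lemmas 2 and 3). Since $z$ is not a cut point, a result from continuum theory (his Lemma 1) shows that sets near $z$ cannot separate two given connected sets away from $z$. This gives the contradiction. A similar argument with triples and cut points appears, for a different purpose, in recent work of Haulmark and Manning [4, §3].

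### What is new

We apply the shrinking argument to both $(g_i)$ and $(g_i^{-1})$. This costs nothing, by symmetry, and produces both $p$ and $n$. The formula for the boundary of an intersection then proves directly that the sequence collapses. As a result:

- The continuum-theory lemma is not needed in any form, and neither is the hypothesis on cut points.
- The space of triples, the three-point configuration and Bowditch's equivalence are not used.
- No uniform estimate for crossing sets and no finite cross-connected subfamily is needed.

Steps 1 and 2 below retain Swenson's reduction to stabilizers and the ideas behind his Lemmas 2 and 3, and are proved in full. Step 3 replaces the rest of his argument. It adapts the familiar "empty corner" argument from the theory of ends of Freudenthal [2] and Hopf [5]. The proof uses no result from the references.

## 2. Proof of the theorem

We may assume that $X$ has more than one point. By fineness, $\mathcal A$ then has a nonempty member $A_0$. Let $(g_i)$ be a sequence of distinct elements of $G$.

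**Step 1: the members shrink in both directions.** Suppose that $g_iA=B$ for some $A,B\in\mathcal A$ and infinitely many $i$. If $g$ is one of these $g_i$, the corresponding elements $g^{-1}g_i$ lie in $\operatorname{Stab}(A)$. They have a collapsing subsequence, and hence so does $(g_i)$.

We may therefore assume that each equation $g_iA=B$, equivalently $g_i^{-1}B=A$, holds for only finitely many $i$. Since $\mathcal A$ is invariant and null,

$$
\operatorname{diam} g_iA\to0\quad\text{and}\quad \operatorname{diam} g_i^{-1}A\to0\qquad\text{for every }A\in\mathcal A. \tag{1}
$$

**Step 2: they have common limits.** By (1) and compactness, we may pass to a subsequence with $g_iA_0\to p$ and $g_i^{-1}A_0\to n$ for some $p,n\in X$.

Suppose that $A,B\in\mathcal A$ satisfy $g_iA\to p$ and $g_iB\not\to p$. By (1), $g_iB\to q\ne p$ along some subsequence. For some $i$, the sets $g_iA$ and $g_iB$ then lie in disjoint connected neighbourhoods of $p$ and $q$, so $A$ and $B$ do not cross. Thus the property $g_iA\to p$ passes along chains of crossing members. The same argument applies to $g_i^{-1}$ and $n$, so cross-connectedness gives

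$$
g_iA\to p\quad\text{and}\quad g_i^{-1}A\to n\qquad\text{for every }A\in\mathcal A. \tag{2}
$$

**Step 3: the sequence collapses.** Let $C\subset X\setminus\{n\}$ be compact, and let $W$ be an open neighbourhood of $p$.

Each $x\in C$ is separated from $n$ by a finite union $F$ of members of $\mathcal A$. The component of $X\setminus F$ containing $x$ is open, by local connectedness, and is closed in $X\setminus F$. So its boundary lies in $F$ and its closure misses $n$. Finitely many such components cover $C$; let $U$ be their union. Do the same with $X\setminus W$ and $p$ in place of $C$ and $n$. We obtain open sets

$$
U\supset C,\qquad V\supset X\setminus W,\qquad\text{with}\quad n\notin\overline U,\quad p\notin\overline V,
$$

whose boundaries are covered by finitely many members of $\mathcal A$.

By (2), $g_i\partial U\to p$ and $g_i^{-1}\partial V\to n$. So for all large $i$, the set $g_i\partial U$ misses $\overline V$ and the set $g_i^{-1}\partial V$ misses $\overline U$. For these $i$,

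$$
\partial(g_iU\cap V)\ \subset\ \bigl(g_i\partial U\cap\overline V\bigr)\cup\bigl(g_i\overline U\cap\partial V\bigr)\ =\ \emptyset .
$$

Thus $g_iU\cap V$ is open and closed, and it does not contain $p$. Since $X$ is connected, it is empty. Hence $g_iC\subset W$ for all large $i$. ∎

## 3. Complements

Nothing in this section is needed for the proof above.

### Fine pairings can have cut points

The other hypotheses do not force $X$ to be free of cut points, so the theorem is strictly more general than that of [6]. For example, let $\mathbb Z$ act by translations on the arc $X=[-\infty,\infty]$, with metric $|\arctan x-\arctan y|$. Let $\mathcal A$ consist of the dyadic intervals $[k2^{-m},(k+1)2^{-m}]$, where $k,m\in\mathbb Z$ and $m\ge0$.

This family is invariant and null, and its stabilizers are trivial. It is fine because some member lies strictly between any two points. It is cross-connected because each member lies in some $[k,k+1]$, and consecutive unit intervals meet. Every real number is a cut point of $X$.

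### Triples and Hausdorff spaces

Swenson also gives the definition of a convergence group by triples, and remarks that his theorem holds for Hausdorff spaces. Our proof covers both variants, still without Bowditch's equivalence.

Let $\triangle X$ be the space of unordered triples of distinct points of $X$. An action on $\triangle X$ is *proper* if, for each compact $K\subset\triangle X$, only finitely many group elements $g$ satisfy $gK\cap K\neq\emptyset$. In a compact Hausdorff space, call $\mathcal A$ *null* if, for each open cover, all but finitely many members of $\mathcal A$ lie in some set of the cover. In the metric case this agrees with the earlier definition, by the Lebesgue number lemma.

**Variant.** *Let $(G,\mathcal A)$ be a fine pairing on a compact, connected, locally connected Hausdorff space $X$. If each $\operatorname{Stab}(A)$ acts properly on $\triangle X$, then so does $G$.*

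*Proof.* Otherwise there are a compact $K\subset\triangle X$, a sequence of distinct $g_i\in G$, and triples $T_i=\{x_i^1,x_i^2,x_i^3\}\in K$ with $g_iT_i\in K$.

No equation $g_iA=B$ holds for infinitely many $i$. Indeed, if $g$ were one of these $g_i$, then infinitely many elements $g^{-1}g_i$ of $\operatorname{Stab}(A)$ would move the compact set $K\cup g^{-1}K$ to meet itself. So (1) holds in the following form: for each $A\in\mathcal A$ and each open cover, each of $g_iA$ and $g_i^{-1}A$ lies in some set of the cover for all large $i$.

Step 2 uses (1) only to know that if points $z_i\in g_iA$ converge to $q$ along a subsequence, then $g_iA\to q$ along it, and likewise for the inverses. This remains true along subnets. To see it, given an open $W\ni q$, choose a closed neighbourhood $N\subset W$ of $q$ and use the cover $\{W,X\setminus N\}$. Steps 2 and 3 therefore apply with "subnet" in place of "subsequence". They give a subnet and points $n,p$ such that $g_iC\to p$ for every compact $C\not\ni n$.

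By compactness of $K$, pass to a further subnet with $x_i^j\to x^j$ and $g_ix_i^j\to y^j$, where the three $x^j$ are distinct and the three $y^j$ are distinct. Some index $j$ has both $x^j\ne n$ and $y^j\ne p$. Taking $C$ to be a compact neighbourhood of $x^j$ that misses $n$ gives $g_ix_i^j\to p$, a contradiction. ∎
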